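# Downward-closed secretary and prophet problems by an encoding argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubinstein (2016) proved that, for values in $\{0,1\}$, the secretary and prophet problems under an arbitrary downward-closed constraint have deterministic $O(\log n)$-competitive algorithms. We give one short proof of both statements. The set chosen by a greedy rule can be used to compress the random bits that separate sample items from real ones, saving one bit for each unit of the sample's optimum. Naming a chosen item costs about $\log n$ bits, and random bits cannot be compressed, so the chosen set must be large. The proof uses no concentration inequality, martingale or union bound.

## 1. The theorem and its known proofs

Logarithms are to base 2, and $A+u$ means $A\cup\{u\}$.

There are $n$ items with values $X_i\in\{0,1\}$ and a nonempty downward-closed family $\mathcal F$ of feasible sets. Items arrive one at a time. The algorithm sees each value and irrevocably accepts or rejects the item, keeping the accepted set feasible. Let
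$$\mathrm{OPT}=\mathbb E\Big[\max_{S\in\mathcal F}\sum_{i\in S}X_i\Big].$$
An algorithm is *$c$-competitive* if its expected value is at least $\mathrm{OPT}/c$. The two models are those of [R16].

* **Secretary.** An adversary fixes $\mathcal F$ and the values, and the items arrive in uniformly random order. The algorithm initially knows only $n$. It can test feasibility only for sets of items that have arrived.
* **Prophet.** The values are independent, and the algorithm knows their distributions and $\mathcal F$. The items arrive in an arbitrary fixed order $1,\dots,n$.

We prove the Main Theorem of [R16] (Theorems 1 and 3 there), with explicit constants.

> **Theorem.**
> **(a)** The secretary problem has a deterministic $(2\log n+13)$-competitive algorithm.
> **(b)** The prophet problem has a deterministic $(\log n+5)$-competitive algorithm. The same ratio is achievable given only one sample from each distribution.

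### Previous work

Babaioff, Immorlica and Kleinberg [BIK07] gave a lower bound of $\Omega(\log n/\log\log n)$, which applies to both problems. The known upper bounds are proved as follows.

* Rubinstein's prophet proof [R16, §2] uses a dynamically adjusted potential and Ledoux's concentration inequality. Its ratio is about $12\log n$.
* His secretary proof [R16, §3] analyzes a sliding-window greedy rule, stopped at a tuned threshold. It builds a martingale for every candidate output and its arrival times, bounds the variance, applies Freedman's inequality, and takes a union bound. Its ratio is about $2000\log n$. Kesselheim, Singla and Svensson observed that this also gives a single-sample prophet inequality through the reduction of [AKW14]; see the revised version of [R16].
* Rubinstein and Singla [RS26] extend the $O(\log n)$ secretary bound to general values, again by concentration and a union bound.
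* Zhang [Z26, Lemma 5.2] obtains the optimal ratio $O(\log n/\log\log n)$ for the binary prophet problem. His proof is an induction with two cases. It compares the recurrence of the optimal online policy with a recurrence for the moment generating function of the optimum. This is the simplest earlier prophet proof I know. It needs $\mathcal F$ and the distributions in advance, so it does not give the secretary statement.

To my knowledge, every earlier proof of the whole theorem therefore relies on concentration and a union bound.

### What is new

The contribution is the analysis; the asymptotic ratios are not improved. I keep Rubinstein's greedy rule, without its threshold. I also keep his pairing of arrivals, his telescoping identity (reproved in Step 1), and his idea of reading the pairs backwards.

The new ingredient is the deterministic decoding in Step 2. It replaces the martingales, the variance bound, Freedman's inequality and the union bound. The resulting lemma has no parameter to tune. It gives both halves of the theorem directly, so the prophet half needs no separate analysis.

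Encoding arguments are a standard technique [MMR17]. Controlling overfitting by the description length or information content of an output is familiar from learning theory [LW86, SZ20].

## 2. One lemma

We use the standard fact that **a prefix-free encoding of $m$ fair coins has expected length at least $m$.** To see it, let $L(\omega)$ be the length of the codeword for outcome $\omega$. An infinite random bit string begins with at most one codeword, so $\sum_\omega 2^{-L(\omega)}\le1$. By convexity, $2^{-\mathbb E L}\le \mathbb E\,2^{-L}\le 2^{-m}$.

**The paired game.** Fix disjoint pairs $P_1,\dots,P_m$ of *tokens* and a nonempty downward-closed family $\mathcal G$ of sets of tokens. For each $j$, an independent fair coin makes one token of $P_j$ the *sample* $s_j$ and the other the *offer* $t_j$. The player first sees all the samples, and then accepts or rejects $t_1,\dots,t_m$ in turn. Let $W_j$ be the accepted set after step $j$, with $W_0=\emptyset$ and $W=W_m$.

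The *room* that a set $A$ leaves for the samples after step $j$ is
$$r_j(A)=\max\big\{|T| : T\subseteq\{s_{j+1},\dots,s_m\},\ A\cup T\in\mathcal G\big\},$$
with $r_j(A)=-\infty$ if $A\notin\mathcal G$. Thus $R=r_0(\emptyset)$ is the size of the largest feasible set of samples.

Call a token $u\in P_j$, whether sample or offer, **free** if adding it would cost no room:
$$r_j(W_{j-1}+u)=r_j(W_{j-1}).$$

> **Rule.** Accept $t_j$ if and only if it is free.

The rule keeps $W_j\in\mathcal G$, because feasible sets have room at least $0$ and infeasible sets have room $-\infty$. It tests only sets of tokens already seen.

> **Lemma.** $\ \mathbb E R\le(\log m+5)\,\mathbb E|W|$.

**Proof.** *Step 1: exactly $R$ samples are free.* Splitting on whether $T$ contains $s_j$ gives
$$r_{j-1}(W_{j-1})=\max\{\,r_j(W_{j-1}),\ 1+r_j(W_{j-1}+s_j)\,\}.$$
By downward closure, adding a token never increases the room. So this maximum equals $r_j(W_{j-1})+\mathbf 1[s_j\text{ is free}]$. The rule ensures $r_j(W_j)=r_j(W_{j-1})$, and hence
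$$r_{j-1}(W_{j-1})-r_j(W_j)=\mathbf 1[s_j\text{ is free}].$$
Sum over $j$, using $r_0(W_0)=R$ and $r_m(W_m)=0$.

*Step 2: encode the coins.* Write the following message.

1. List $W$. For each of its tokens write a 1 followed by the token's $\lceil\log 2m\rceil$-bit name. End the list with a 0.
2. For $j=m,m-1,\dots,1$, write coin $j$ if $P_j$ has no free token, and skip it otherwise.

Put $b=\lceil\log 2m\rceil+1\le\log m+3$. By Step 1 at least $R$ coins are skipped, so the message has length
$$L\le b|W|+1+m-R. \tag{1}$$

A decoder who knows $\mathcal G$ and the pairs can recover all the coins. It first reads $W$, which gives it every set $W_{j-1}=W\cap(P_1\cup\dots\cup P_{j-1})$. It then works backwards. Once it has coins $m,\dots,j+1$, it knows $s_{j+1},\dots,s_m$, so it can tell which tokens of $P_j$ are free.

* If neither is free, it reads coin $j$ from the message.
* Otherwise it deduces coin $j$, because **a free token is the offer if and only if it belongs to $W$.**

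The decoder stops exactly at the end of the message, so the code is prefix-free. Therefore $\mathbb E L\ge m$, and (1) gives
$$\mathbb E R\le b\,\mathbb E|W|+1. \tag{2}$$

*Step 3: absorb the $+1$.* If $\mathcal G=\{\emptyset\}$, then $R=0$ and we are done. Otherwise let $P_j$ be the last pair containing a token $u$ with $\{u\}\in\mathcal G$. Then $r_j(\{u\})=r_j(\emptyset)=0$. With probability $1/2$ the token $u$ is offered, and in that case either $W_{j-1}\neq\emptyset$ or $u$ is accepted. So $1\le2\,\mathbb E|W|$, and (2) gives $\mathbb E R\le(b+2)\,\mathbb E|W|$. ∎

## 3. Proof of the theorem

**(a) Secretary.** The case $n=1$ is trivial, so let $m=\lfloor n/2\rfloor\ge1$. Treat the first $m$ arrivals as $s_1,\dots,s_m$ and the next $m$ as $t_1,\dots,t_m$. Ignore the last item if $n$ is odd. Run the rule, with $\mathcal G$ the feasible sets of value-1 items among these $2m$. This is a deterministic secretary algorithm, and its value is $|W|$.

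Conditioned on the unordered pairs $P_j=\{s_j,t_j\}$, all $2^m$ choices of samples are equally likely. So the Lemma holds conditionally, and hence also after averaging over the pairs.

Each item of a fixed optimal set is a sample with probability $m/n$. By downward closure, $\mathbb E R\ge\frac mn\mathrm{OPT}$. The competitive ratio is therefore at most
$$\frac nm(\log m+5)\le\Big(2+\frac1m\Big)(\log m+5)\le2\log m+15\le 2\log n+13 .$$

**(b) Prophet.** Let $X'$ be an independent copy of the value vector $X$. Accept item $j$ if $X_j=1$, adding it is feasible, and adding it does not reduce the largest number of items $i>j$ with $X'_i=1$ that could still be added together.

To analyze this algorithm, generate $(X',X)$ as follows. Give each item $j$ a pair of tokens whose values are drawn independently from its distribution. A fair coin decides which token is the sample, supplying $X'_j$, and which is the offer, supplying $X_j$. Let $\mathcal G$ consist of the sets of value-1 tokens that belong to distinct items forming a set in $\mathcal F$.

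Conditioned on the token values, this is the paired game with $m=n$, and the algorithm is the rule. Also, $R$ is the offline optimum for $X'$. Averaging the Lemma over the token values gives
$$\mathrm{OPT}=\mathbb E R\le(\log n+5)\,\mathbb E|W|,$$
which is the single-sample statement.

Since $X'$ is independent of $X$, some fixed vector $z\in\{0,1\}^n$, used in place of $X'$, gives expected value at least $\mathbb E|W|$. An algorithm that knows $\mathcal F$ and the distributions can find such a $z$ by enumeration before any item arrives. That algorithm is deterministic. (As in [R16], running time is not restricted.) ∎

## 4. Remarks

None of these is needed for the proof.

**Other statements in [R16].** For even $n$, the proof of (a) is unchanged if an adversary chooses the pairs and only the order within each pair is random. This recovers Remark 1 of [R16]. Rubinstein's $O(\log n\log r)$ corollary for general values, where $r$ is the largest size of a feasible set, uses the binary theorem as a black box and follows as before.

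**A tail bound.** A prefix-free code has at most $2^{m-k}$ words of length at most $m-k$. So (1) also gives, for every $k\ge0$,
$$\Pr\big[R\ge b|W|+1+k\big]\le2^{-k}.$$

**The Lemma is asymptotically sharp.** Take $k2^k$ consecutive blocks of $k+1$ pairs, so that $\log m=k+O(\log k)$. In each block, both tokens of the first pair are *good*, and each other pair has exactly one good token. The feasible sets are the sets of good tokens within a single block.

Call a block *full* if all its samples are good. With probability at least $1-e^{-k}$ some block is full, and then $R=k+1$. In that case the rule rejects everything before the last full block, accepts that block's first offer, and can accept nothing more. So $|W|=1$. Since always $|W|\le k+1$, we get $\mathbb E R\ge(1-o(1))\log m\cdot\mathbb E|W|$.

## References

* [AKW14] P. D. Azar, R. Kleinberg and S. M. Weinberg. Prophet inequalities with limited information. SODA 2014.
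* [BIK07] M. Babaioff, N. Immorlica and R. Kleinberg. Matroids, secretary problems, and online mechanisms. SODA 2007.
* [LW86] N. Littlestone and M. Warmuth. Relating data compression and learnability. Manuscript, 1986.
* [MMR17] P. Morin, W. Mulzer and T. Reddad. Encoding arguments. *ACM Computing Surveys* 50(3), 2017.
* [R16] A. Rubinstein. Beyond matroids: secretary problem and prophet inequality with general constraints. STOC 2016. Revised version: arXiv:1604.00357.
* [RS26] A. Rubinstein and S. Singla. Secretary, prophet, and stochastic probing via big-decisions-first. arXiv:2604.00437, 2026.
* [SZ20] T. Steinke and L. Zakynthinou. Reasoning about generalization via conditional mutual information. COLT 2020.
* [Z26] H. Zhang. Tight bounds for downward-closed prophet and secretary problems. arXiv:2611.16880, 2026.
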